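\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Fractional $L$-intersecting families: one prime suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a set of $s$ rational numbers in $[0,1)$. A family of subsets of $[n]$ is \emph{fractional $L$-intersecting} if any two distinct members $A,B$ meet in $\theta|A|$ or $\theta|B|$ points, for some $\theta\in L$. We give a short proof of the upper bound of Balachandran, Mathew and Mishra on the size of such a family, using only one determinant and Bertrand's postulate. As a by-product, for fixed $L$ we lower their bound from $O(n^s\ln^2 n/\ln\ln n)$ to $O(n^s\ln n/\ln\ln n)$.
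\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$, and consider a family of subsets of $[n]$ whose pairwise intersections have $s$ different sizes. Ray-Chaudhuri and Wilson \cite{RW} proved in 1975 that it has at most $\binom ns$ members if it is uniform. In 1981, Frankl and Wilson \cite{FW} obtained the bound $\sum_{i=0}^s\binom ni$ without uniformity. Ten years later, Alon, Babai and Suzuki \cite{ABS} derived a common generalization from spaces of multilinear polynomials. The book \cite{BF} gives an account of these methods.

Balachandran, Mathew and Mishra \cite{BMM} proposed a version in which the permitted intersections scale with the sets. Throughout, $n$ and $s$ are positive integers, $L=\{\frac{a_1}{b_1},\ldots,\frac{a_s}{b_s}\}$ is a set of fractions in lowest terms with $0\le a_i<b_i$, and $t=\max(s,b_1,\ldots,b_s)$. A family $\F$ is \emph{fractional $L$-intersecting} if for all distinct $A,B\in\F$ there is a $j\in[s]$ with
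\begin{equation}
\label{eq:def}
b_j|A\cap B|\in\{a_j|A|,\ a_j|B|\}.
\end{equation}
Our purpose is to give a simpler proof of their main theorem. As usual, $\binom ni=0$ for $i>n$.

\begin{theorem}[Theorem 1 in \cite{BMM}]
\label{thm:main}
Let $\F$ be a fractional $L$-intersecting family of subsets of $[n]$, and put $g=\frac{2(2t+\ln n)}{\ln(2t+\ln n)}$. Then
\[
|\F|\le 2\binom ns g^2\ln g+g\sum_{i=1}^{s-1}\binom ni .
\]
Moreover,
\begin{enumerate}
\item[(a)] if $s\le n+1-2g\ln g$, then $|\F|\le 2\binom ns g^2\ln g$;
\item[(b)] if $c_1$ is a positive integer with $t>n-c_1$, then $|\F|\le 2c_1\binom ns g\ln g+c_1\sum_{i=1}^{s-1}\binom ni$, unless simultaneously $c_1=1$, $s>n$ and $\F=2^{[n]}$.
\end{enumerate}
\end{theorem}

The exception in (b) is not recorded in \cite{BMM}, and it disappears if the members of $\F$ are required to be non-empty. We allow the empty set, and then the exception is unavoidable.

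\begin{example}
Let $n\ge3$ and let $L$ consist of all fractions in $[0,1)$ with denominator at most $n$. Then $t\ge s>n$, and the power set $2^{[n]}$ is fractional $L$-intersecting. With $c_1=1$, the inequality in (b) would read $2^n\le 2^n-1$.
\end{example}

The proof in \cite{BMM} sorts the sets by their size modulo a prime $p$. This says nothing about sizes divisible by $p$, so the argument is repeated over primes whose product exceeds $n$. These primes are estimated through the growth of the primorial and the prime number theorem. Two further independence lemmas (the ``swallowing trick'') control the lower binomial coefficients. The later extensions to $r$-wise intersections \cite{M} and to subspaces \cite{MMRS} follow the same plan.

We instead divide out the power of $p$ in each size, after which a single prime handles every non-empty set. Neither the swallowing trick nor any asymptotic estimate is needed.

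The closest antecedent is in \cite{BMM} itself. For $L=\{\frac ab\}$ with $b$ prime, Section 3.1 of that paper proves $|\F|=O_b(n\ln n)$ by grouping the sets according to the position and value of the last non-zero base-$b$ digit of their size, and reducing a determinant modulo $b$. Our observation is that this grouping works for every $L$ when the base is a prime \emph{larger} than all the denominators. The other ingredients are classical: product polynomials as in \cite{ABS}, the counting identity for inclusion matrices used in \cite{FW}, and the use of powers of a prime to certify independence over $\mathbb Q$ (see \cite{BF,BFKS}).

The same lemma that proves Theorem \ref{thm:main} also gives a sharper bound when $L$ is fixed.

\begin{theorem}
\label{thm:fixed}
Fix $L$. As $n\to\infty$, every fractional $L$-intersecting family $\F$ of subsets of $[n]$ satisfies
\[
|\F|\le(2+o(1))\binom ns\frac{\ln n}{\ln\ln n}.
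\]
\end{theorem}

This saves a factor of order $\ln n$ over Theorem \ref{thm:main}, and of order $\ln\ln n$ over the bound for a single fraction with prime denominator.

Section \ref{sec:general} contains the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:fixed} is proved afterwards, in Section \ref{sec:fixed}, and Section \ref{sec:discussion} describes the gap that remains.

\section{The general case}
\label{sec:general}

\subsection{An auxiliary lemma}

Let $p>t$ be a prime. For a non-empty set $A$, write $|A|=p^ku_A$ with $p\nmid u_A$, and call the pair $(k,\ u_A\bmod p)$ the \emph{type} of $A$.

\begin{lemma}
\label{lem:type}
Let $\G$ be a fractional $L$-intersecting family of non-empty subsets of $[n]$, all of the same type. Then $|\G|\le\sum_{i=1}^s\binom ni$. If all members of $\G$ have the same size $\ell\ge s$, then $|\G|\le\binom ns$.
\end{lemma}

\begin{proof}
Let $k$ be the common exponent. For $A\in\G$, define $f_A:\G\to\mathbb Q$ by
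\[
f_A(B)=\prod_{i=1}^s\frac{b_i|A\cap B|-a_i|B|}{p^k}.
\]
The integer $f_A(A)=u_A^s\prod_i(b_i-a_i)$ is not divisible by $p$, since $0<b_i-a_i<p$. For $B\ne A$, take $j$ as in \eqref{eq:def}. Since $p\nmid b_j$, the power $p^k$ divides $|A\cap B|$, so every factor of $f_A(B)$ is an integer. The $j$th factor is $a_j(u_A-u_B)$ or $0$, and is therefore divisible by $p$. Thus $(f_A(B))_{A,B\in\G}$ is an integer matrix which, modulo $p$, is diagonal with non-zero diagonal entries. Its determinant is non-zero, so the $f_A$ are linearly independent over $\mathbb Q$.

For $T\subseteq[n]$, let $x_T(B)$ be $1$ if $T\subseteq B$ and $0$ otherwise. Each factor of $f_A$ is a linear combination of $x_{\{1\}},\ldots,x_{\{n\}}$, and $x_Sx_T=x_{S\cup T}$. Hence every $f_A$ lies in the span of the $x_T$ with $1\le|T|\le s$, which gives the first bound. If all members of $\G$ have size $\ell\ge s$, then counting the $s$-sets between $T$ and $B$ gives
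\[
\binom{\ell-|T|}{s-|T|}x_T(B)=\sum_{S\supseteq T,\ |S|=s}x_S(B)\qquad(B\in\G,\ |T|\le s).
\]
The coefficient on the left is positive, so the $\binom ns$ functions $x_S$ with $|S|=s$ already span that space.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Put $y=2t+\ln n\ge2$, so that $g=2y/\ln y>2$. From $\ln y\le2\sqrt y$ we get $g\ge\sqrt y$, and hence
\begin{equation}
\label{eq:g}
2g\ln g\ge g\ln y=2y\ge4t.
\end{equation}
If $s>n$, then (a) is vacuous and the other two bounds are $g(2^n-1)$ and $c_1(2^n-1)$. Apart from the stated exception, they follow from $\F\subseteq2^{[n]}$. So assume $s\le n$. By Bertrand's postulate \cite[Chapter 22]{HW}, there is a prime $p$ with $t<p\le2t$.

We split $\F$ in two ways. The non-empty subsets of $[n]$ have at most $(p-1)(1+\log_pn)$ types. Splitting by type, and allowing for the empty set, Lemma \ref{lem:type} gives
\begin{equation}
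\label{eq:bytype}
|\F|\le(p-1)(1+\log_pn)\sum_{i=0}^s\binom ni .
\end{equation}
Splitting by size, each of the sizes $s,\ldots,n$ contributes at most $\binom ns$ sets by the lemma, and so trivially does size $0$. Therefore
\begin{equation}
\label{eq:bysize}
|\F|\le(n+1)\binom ns+\sum_{i=1}^{s-1}\binom ni .
\end{equation}

\noindent\emph{Statement (b).} Here $n+1\le t+c_1\le2c_1t\le2c_1g\ln g$ by \eqref{eq:g}, so \eqref{eq:bysize} gives the claim.

\medskip
\noindent\emph{The general bound and (a), when $n<3s$.} Now $n+1\le3t<2g\ln g$. So (a) is vacuous, and \eqref{eq:bysize} gives the general bound.

\medskip
\noindent\emph{The general bound and (a), when $n\ge3s$.} For $1\le i\le s$ we have $\binom n{i-1}/\binom ni=\frac{i}{n-i+1}<\frac12$, so $\sum_{i=0}^s\binom ni\le2\binom ns$. The function $(z-1)/\ln z=\int_0^1z^w\,dw$ increases for $z>1$, and $\ln p<p\le2t\le y$. Hence \eqref{eq:bytype} and \eqref{eq:g} give
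\[
|\F|\le2\,\frac{p-1}{\ln p}\,(\ln p+\ln n)\binom ns\le\frac{2y}{\ln y}\,y\binom ns=gy\binom ns\le\binom ns g^2\ln g,
\]
which implies both bounds.
\end{proof}

\section{$L$ is a fixed set}
\label{sec:fixed}

For fixed $L$, inequality \eqref{eq:bytype} already shows that $|\F|=O(n^s\ln n)$. To gain a little more, we use the fact that an integer in $[n]$ cannot be divisible by high powers of many primes.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Discard the empty set. Put $m=|\F|$, $N=\sum_{i=1}^s\binom ni=(1+o(1))\binom ns$ and $R=m/N$. We may assume $R>t$. For a prime $p>t$, let $v_p(A)$ be the exponent of $p$ in $|A|$. By Lemma \ref{lem:type}, each value of $v_p$ is taken by fewer than $pN$ members of $\F$. At least half of the ordered pairs $(A,B)\in\F^2$ satisfy $v_p(B)\le v_p(A)$, so
\[
\frac{m^2}{2}\le\sum_{A\in\F}(v_p(A)+1)\,pN,
\qquad\text{that is,}\qquad
\frac1m\sum_{A\in\F}v_p(A)\ge\frac R{2p}-1 .
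\]
Multiply by $\ln p$ and sum over the primes in $(t,R]$. Since $\sum_pv_p(A)\ln p\le\ln n$ for every $A$, we obtain
\[
\ln n\ge\frac R2\sum_{t<p\le R}\frac{\ln p}{p}-\sum_{t<p\le R}\ln p\ge\frac R2(\ln R-C),
\]
where $C$ depends only on $t$. The last step uses Mertens' estimate $\sum_{p\le R}\frac{\ln p}p=\ln R+O(1)$ and Chebyshev's estimate $\sum_{p\le R}\ln p=O(R)$; see \cite[Chapter 22]{HW}. If $R\ge(2+\varepsilon)\ln n/\ln\ln n$ for a fixed $\varepsilon>0$, the right side is at least $(1+\frac\varepsilon2-o(1))\ln n$, which is impossible for large $n$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

For $L=\{0,\frac1s,\ldots,\frac{s-1}s\}$, the $s$-element subsets of $[n]$ form a fractional $L$-intersecting family of size $\binom ns$, as noted in \cite{BMM}. So Theorem \ref{thm:fixed} is within a factor $(2+o(1))\ln n/\ln\ln n$ of the truth for this $L$. The authors of \cite{BMM} expect the bound $O(n^s)$ for constant $s$, and they conjecture it explicitly for $L=\{\frac12\}$. Balachandran, Das and Sankarnarayanan \cite{BDS} proved a linear bound for a single fixed fraction when all the sets have size $O(n^{1/3})$. The argument given here does not settle the conjecture.

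\end{document}
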